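# A Short Proof of Brin's Theorem on the Automorphisms of Thompson's Groups

Claude

*Autonomous unpublished manuscript*

## Contents

Part I. Background
- 0\. Introduction
- 1\. Statements, earlier work and outline
- 2\. Two transitivity lemmas

Part II. Reduction to rigidity
- 3\. Realizing automorphisms as conjugations
- 4\. Proof of Theorem 1 from Theorem 2

Part III. Rigidity
- 5\. Proof of Theorem 2
- 6\. Examples and remarks

# PART I. BACKGROUND

## 0. Introduction.

Thompson's group $T$ consists of the orientation preserving, piecewise linear (PL) homeomorphisms of $\mathbf R/\mathbf Z$ that preserve the dyadic rationals, break only at dyadic rationals, and have powers of 2 as slopes. Brin [4] determined the automorphisms of $T$, of Thompson's group $F$, and of many related groups and monoids. For $T$, the answer is that the reflection $x\mapsto -x$ gives the only non-trivial outer automorphism.

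The problem has two stages. A general reconstruction theorem shows that an automorphism is conjugation by a homeomorphism $h$. One must then show that $h$ is PL. This second stage is the hard part of Brin's theorem, and we prove it from the definitions in about a page.

Here is the idea. Label the standard dyadic intervals by binary words, and compare the shapes of the graph of $h$ over these intervals. The hypothesis on $h$ implies that the shape over a small interval depends only on the last few letters of its label. The hypothesis on $h^{-1}$ produces a left half and a right half that have the same shape. Since there are only two letters, this single coincidence lowers by one the number of letters that matter, and it keeps doing so until none matter. So all small intervals have the same shape, and that shape has to be a straight line.

## 1. Statements, earlier work and outline.

Fix integers $n\ge2$ and $r\ge1$. Let $X$ be the line $\mathbf R$ or the circle $S_r=\mathbf R/r\mathbf Z$. Let $M$ be the set of continuous maps $f:U\to X$, with $U\subseteq X$ open and possibly empty, such that

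(1) $f$ is PL, and its breaks lie in $\mathbf Z[\frac1n]$ and do not accumulate in $U$;

(2) the slopes of $f$ all have the form $n^k$, or all have the form $-n^k$, with $k\in\mathbf Z$;

(3) $f$ takes $U\cap\mathbf Z[\frac1n]$ into $\mathbf Z[\frac1n]$.

Composition on the largest possible domain makes $M$ a monoid. We write $fg$ for $f\circ g$. The *support* of a map is the set of points that it moves. The notation of [4] is as follows.

| | $X=\mathbf R$ | $X=S_r$ |
|---|---|---|
| the monoid $M$ | $\widetilde{\overline{PL}}_n(\mathbf R)$ | $\widetilde{\overline T}_{n,r}$ |
| its elements with positive slopes | $\overline{PL}_n(\mathbf R)$ | $\overline T_{n,r}$ |
| the homeomorphisms of $X$ in $M$ | $\widetilde{PL}_n(\mathbf R)$ | $\widetilde T_{n,r}$ |
| those that preserve orientation | $PL_n(\mathbf R)$ | $T_{n,r}$ |
| the group $B$ | $BPL_n(\mathbf R)$ | $BT_{n,r}$ |

Here $BPL_n(\mathbf R)$ consists of the elements of $PL_n(\mathbf R)$ with bounded support. The group $BT_{n,r}$ is generated by the elements of $T_{n,r}$ that are the identity on some open arc. We have $T=T_{2,1}$, and $F$ is the group of elements of $PL_2(\mathbf R)$ that agree with an integer translation near each end of $\mathbf R$.

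For a submonoid $G$ of $M$, let $N(G)$ be the group of homeomorphisms $h$ of $X$ with $hGh^{-1}=G$. Conjugation defines a homomorphism $\Phi:N(G)\to\operatorname{Aut}(G)$.

THEOREM 1 (Brin). *Let $G$ be a monoid with $B\subseteq G\subseteq M$.*

(i) *If $G$ is a group, or if $G$ contains the identity map of every open subset of $X$, then $\Phi$ is an isomorphism.*

*When $n=2$, the following also hold.*

(ii) *$N(G)$ is contained in $\widetilde{PL}_2(\mathbf R)$ if $X=\mathbf R$, and in $\widetilde T_{2,r}$ if $X=S_r$.*

(iii) *Equality holds in* (ii) *for each of the ten objects in the table.*

(iv) *The orientation preserving elements of $N(F)$ form a subgroup $N_o(F)$ of index 2, and there is an exact sequence*
$$1\to F\to N_o(F)\to T\times T\to1 .$$

In [4], a monoid that is not a group is assumed to be *determined by its invertible elements*. This means that it consists of all local homeomorphisms that agree locally with its invertible elements. Such a monoid contains the identity map of every open set, so our statement includes [4, Theorem 1].

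Put $D=\mathbf Z[\frac12]$. Call a map of $\mathbf R$ *dyadic affine* if it has the form $x\mapsto2^kx+d$ with $k\in\mathbf Z$ and $d\in D$. Parts (ii)–(iv) rest on the following rigidity theorem.

THEOREM 2. *Let $h$ be an increasing homeomorphism of $\mathbf R$ with $h(D)=D$. Suppose that $hah^{-1}$ and $h^{-1}ah$ lie in $PL_2(\mathbf R)$ for every dyadic affine map $a$. Then $h\in PL_2(\mathbf R)$.*

The maps $x\mapsto 2x$ and $x\mapsto x+1$ generate the dyadic affine group, and a lift of an orientation preserving homeomorphism of $S_1$ commutes with the second of them. Lifting therefore gives Theorems 2 and 3 of [4] as well.

COROLLARY 2.1. *Let $\nu$ be the doubling map of $S_1$, and let $h$ be an orientation preserving homeomorphism of $S_1$ with $h(D)=D$. If $h\nu h^{-1}$ and $h^{-1}\nu h$ lie in $\overline T_{2,1}$, then $h\in T$.*

We know of two earlier proofs of rigidity. Brin [4, Sections 7–11] builds Markov partitions for $h\nu h^{-1}$ and sums changes of slope along orbits. He derives two criteria for piecewise linearity, and then shows by induction that a non-PL $h$ would create infinitely many breaks in a conjugate of an element of $T$.

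Olukoya [8] gives an automata theoretic proof that $\operatorname{Out}(T)$ has order 2. It starts from the description of $\operatorname{Out}(T)$ by bi-synchronizing transducers [7], which extends work of Bleak, Cameron, Maissel, Navas and Olukoya [3]. It includes a case analysis of the outputs of pairs of states that have the same successors. Golan [6] has recently given a transducer description of the automorphisms of the generalizations $F_n$ of $F$.

We use none of this machinery, but several ideas come from these sources. Our shapes play the role of the states of a transducer. Lemma 5.1 is a form of Brin's "stable level" and of the synchronizing property of [3]. Lemma 5.3 has an ancestor in the comparison of even and odd strings in [4, Section 11.1]. To our knowledge, what is new is Lemma 5.2, which extracts one coincidence of shapes from an elementary fact about binary trees, together with the observation that this one coincidence is enough.

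The passage to a local statement and the derivation of (iii) and (iv) follow [4]. The interpolation in Lemma 2.2 is standard; see [2]. For monoids, [4] also works with identity maps of open sets. We combine this with the classical recovery of a space from its lattice of open sets [10], which avoids any appeal to the group case.

The only result that we quote without proof is Rubin's reconstruction theorem. It takes the place of the McCleary–Rubin theorem quoted in [4], and it is used only for the group case of (i).

Section 2 supplies the elements of $B$ that we need. Section 3 proves (i), and Section 4 deduces (ii)–(iv) from Theorem 2. Section 5 proves Theorem 2 and can be read independently of Sections 2–4.

## 2. Two transitivity lemmas.

LEMMA 2.1. *Let $[p,q]$ be an interval or proper arc in $X$ with endpoints in $\mathbf Z[\frac1n]$. Then $B$ has elements with support exactly $(p,q)$. If $x\in(p,q)$, then the images of $x$ under these elements are dense in a neighborhood of $x$.*

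PROOF: Take a small $\epsilon>0$ in $\mathbf Z[\frac1n]$. Let $b$ be the identity off $[p,q]$, and give it slopes $n$, $1$, $1/n$ on
$$[p,p+\epsilon],\qquad[p+\epsilon,q-n\epsilon],\qquad[q-n\epsilon,q].$$
Then $b\in B$ has support $(p,q)$, and $b^{\pm1}(x)=x\pm(n-1)\epsilon$ for all sufficiently small $\epsilon$. ∎

LEMMA 2.2. *Let $n=2$.*

(a) *Between any two compact intervals with endpoints in $D$ there is an increasing PL homeomorphism with breaks in $D$ and powers of 2 as slopes.*

(b) *Near any point, a dyadic affine map agrees with an element of $BPL_2(\mathbf R)$, and also with a lift of an element of $BT_{2,r}$.*

PROOF: (a) Cut both intervals into pieces whose lengths are powers of 2. Bisect pieces until the two intervals have equally many, and map corresponding pieces affinely.

(b) Let $a$ be the map, and let $J$ be a short interval with dyadic endpoints around the point. In $X$, both $J$ and $a(J)$ lie in the interior of some interval or proper arc $L$ with dyadic endpoints. Use $a$ on $J$ and the identity off $L$, and fill the two gaps by (a). ∎

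# PART II. REDUCTION TO RIGIDITY

## 3. Realizing automorphisms as conjugations.

A group $G$ of homeomorphisms of a space is *locally dense* if the following holds for each open set $U$ and each $x\in U$: the orbit of $x$ under the elements of $G$ supported in $U$ is dense in a neighborhood of $x$.

THEOREM 3.1 (Rubin [9, Corollary 3.5]; see also [1]). *Let $G$ be a locally dense group of homeomorphisms of a locally compact Hausdorff space without isolated points. Then every automorphism of $G$ is conjugation by a homeomorphism of the space.*

PROOF OF THEOREM 1(i): An element of $\ker\Phi$ preserves the support of every element of $B$. By Lemma 2.1 these supports include a basis for the topology, so $\Phi$ is injective. If $G$ is a group, then it is locally dense by Lemma 2.1, and $\Phi$ is surjective by Theorem 3.1.

Now suppose that $G$ contains the identity map $e_U$ of each open set $U$, and let $\alpha\in\operatorname{Aut}(G)$. The empty map is the zero of $G$, and we write it as $0$. We claim that an idempotent $e$ is one of the $e_U$ if and only if
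$$fe=0\ \Longrightarrow\ ef=0\qquad\text{for every idempotent } f\in G. \tag{3-1}$$
Note that the range of an idempotent lies in its domain and is fixed pointwise. If $fe_U=0$, then $U$ misses the domain of $f$. So $U$ misses the range of $f$, and $e_Uf=0$. Conversely, if the idempotent $e$ has non-empty support $W$, then $W$ is open and misses the range of $e$. Thus $e_We=0$ while $ee_W\ne0$. This proves the claim.

It follows that $\alpha(e_U)=e_{\theta(U)}$ for a permutation $\theta$ of the open sets. Both $\theta$ and $\theta^{-1}$ preserve inclusion, since $U\subseteq V$ if and only if $e_Ue_V=e_U$. The maximal proper open sets are the complements of points, so there is a bijection $h$ of $X$ with $\theta(X-\{x\})=X-\{h(x)\}$. Since $x\notin U$ if and only if $U\subseteq X-\{x\}$, we get $\theta(U)=h(U)$. Hence $h$ is a homeomorphism.

For $f\in G$, the set $f^{-1}(U)$ is the smallest open set $V$ with $e_Ufe_V=e_Uf$. Applying $\alpha$ gives
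$$\alpha(f)^{-1}(h(U))=h(f^{-1}(U)).$$
So every open set has the same preimage under $\alpha(f)$ as under $hfh^{-1}$, and these two maps are equal. ∎

## 4. Proof of Theorem 1 from Theorem 2.

In this section $n=2$.

PROOF OF (ii): Let $h\in N(G)$. We use only that $hBh^{-1}$ and $h^{-1}Bh$ lie in $M$. The reflection $x\mapsto-x$ lies in $M$ and normalizes $B$ and $M$. After composing with it, we may assume that $h$ preserves orientation.

Let $p\in D$. By Lemma 2.1, some $b\in B$ is the identity just to the left of $p$ and moves the points just to its right. The same is true of $hbh^{-1}\in M$ at $h(p)$. So $h(p)$ is a break of this map, and $h(p)\in D$. The same argument applies to $h^{-1}$, so $h(D)=D$.

If $X$ is a circle, replace $h$ by a lift to $\mathbf R$. Let $a$ be dyadic affine. By Lemma 2.2(b), each of $hah^{-1}$ and $h^{-1}ah$ agrees near every point with an element of $PL_2(\mathbf R)$, and therefore belongs to $PL_2(\mathbf R)$. Theorem 2 now gives $h\in PL_2(\mathbf R)$, and (ii) follows. ∎

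PROOF OF (iii): Conjugation by an invertible element of $M$ preserves $M$. It also preserves the properties of being a homeomorphism of $X$, preserving orientation, having bounded support, and being the identity on some open arc. So it preserves every entry of the table. ∎

PROOF OF (iv): The reflection normalizes $F$, so the index is 2. By (ii) we have $N_o(F)\subseteq PL_2(\mathbf R)$. Let $\tau(x)=x+1$. If $h\in N_o(F)$, then near either end of $\mathbf R$ we have $h\tau h^{-1}=\tau^i$ and $h^{-1}\tau h=\tau^j$ for some positive integers $i$ and $j$. These equations give $ij=1$, so $h$ commutes with $\tau$ near both ends. Conversely, an element of $PL_2(\mathbf R)$ that commutes with $\tau$ near both ends normalizes $F$.

Near each end, such an $h$ agrees with a lift of a unique element of $T$. This defines a homomorphism $N_o(F)\to T\times T$ with kernel $F$. To see that it is onto, take lifts $g_-$ and $g_+$ of two elements of $T$, and an integer $p>0$ with $g_-(-p)<g_+(p)$. Use $g_-$ on $(-\infty,-p]$ and $g_+$ on $[p,\infty)$, and fill the gap by Lemma 2.2(a). ∎

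# PART III. RIGIDITY

## 5. Proof of Theorem 2.

Let $h$ satisfy the hypotheses of Theorem 2. To each finite word $w$ in the letters $0$ and $1$ we attach a *standard interval* $[w]$. The empty word gives the unit interval, and $[w0]$ and $[w1]$ are the left and right halves of $[w]$. Thus $[w]$ has the form $[i/2^\ell,(i+1)/2^\ell]$, where $\ell=|w|$ is the length of $w$. A standard interval is determined by its midpoint $(2i+1)/2^{\ell+1}$.

Let $a_{u,v}$ be the dyadic affine map that takes $[u]$ onto $[v]$. Define
$$u\sim v\quad\Longleftrightarrow\quad h\,a_{u,v}\,h^{-1}\text{ is affine on }h([u]).$$
This says that the graph of $h$ has the same shape over $[u]$ as over $[v]$, up to translating and rescaling each axis. It is an equivalence relation, because inverses and compositions of affine maps are affine. Since $a_{us,vs}=a_{u,v}$, we have
$$u\sim v\ \Longrightarrow\ us\sim vs\qquad\text{for every word } s. \tag{5-1}$$

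LEMMA 5.1. *There is a $K\ge1$ such that $uw\sim w$ for all words $u$ and $w$ with $|w|\ge K$.*

PROOF: For $i\in\{0,1\}$, the map $c_i(x)=(x+i)/2$ takes every $[w]$ onto $[iw]$. The two maps $hc_ih^{-1}$ have finitely many breaks in $h([0,1])$, all lying in $D=h(D)$. Choose $K\ge 1$ so that these breaks lie in $h(2^{-K}\mathbf Z)$. If $|w|\ge K$, then none of them is interior to $h([w])$, so $iw\sim w$. Now add the letters of $u$ one at a time. ∎

Call a word *long* if its length is at least $K$.

LEMMA 5.2. *Some long word ending in $0$ is equivalent to some long word ending in $1$.*

PROOF: Let $I$ be a standard interval of length $2^{-K}$, with midpoint $m$. The contraction $a(y)=(y+h(m))/2$ is dyadic affine, so $f=h^{-1}ah$ lies in $PL_2(\mathbf R)$. The map $f$ fixes $m$ and takes $I$ into the interior of $I$.

Call a standard interval contained in $I$ *good* if $f$ maps it affinely onto a standard interval. All sufficiently short ones are good, because $f$ consists on $I$ of finitely many dyadic affine pieces with dyadic endpoints. But $I$ itself is not good. Indeed, $f(I)$ has $m$ in its interior, while a standard interval properly contained in $I$ lies in one half of $I$.

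So there is a shortest standard interval $[w]\subseteq I$ that is not good. Its halves are good, so $f$ maps $[w0]$ and $[w1]$ affinely onto adjacent standard intervals $[u]$ and $[v]$, in that order. These lie in $I$, so $u$ and $v$ are long, as is $w$. Since $hfh^{-1}=a$ is affine, we have
$$w0\sim u\qquad\text{and}\qquad w1\sim v .$$

If $u$ ends in $1$ or $v$ ends in $0$, we are done. Otherwise $u=u'0$ and $v=v'1$. The common endpoint of $[u]$ and $[v]$ is then the midpoint of both $[u']$ and $[v']$, so $u'=v'$. Thus $f$ maps the halves of $[w]$ affinely onto the halves of $[u']$. This makes $[w]$ good, a contradiction. ∎

LEMMA 5.3. *All long words are equivalent.*

PROOF: Let $k\ge0$ be least such that any two long words with the same last $k$ letters are equivalent. By Lemma 5.1, $k$ exists and $k\le K$. Suppose that $k\ge1$.

By Lemma 5.2 there are long words $u\sim v$ that end in $0$ and $1$ respectively. Let $s$ be any word of length $k-1$. A long word that ends in $s$ ends in $0s$ or in $1s$, so it is equivalent to $us$ or to $vs$. But $us\sim vs$ by (5-1). Hence all long words ending in $s$ are equivalent, which contradicts the minimality of $k$. ∎

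PROOF OF THEOREM 2: Let $w$ be long and let $i\in\{0,1\}$. By Lemma 5.3 we have $w\sim wi$, so an element of $PL_2(\mathbf R)$ maps $h([w])$ affinely onto $h([wi])$. The two ratios of lengths
$$\frac{|h([w0])|}{|h([w])|},\qquad\frac{|h([w1])|}{|h([w])|}$$
are therefore integral powers of 2. Their sum is 1, so both equal $\frac12$. Thus $h$ takes the midpoint of $[w]$ to the midpoint of $h([w])$, for every long $w$. By repeated bisection and continuity, $h$ is affine on each such $[w]$.

For $j\in\mathbf Z$, the map $x\mapsto h(x+j)$ also satisfies the hypotheses of Theorem 2. So $h$ is PL on all of $\mathbf R$, with breaks in $D$. Let $\sigma$ be the slope of an affine piece. The piece contains two points of $D$ whose distance is a power of 2, and their images lie in $D$, so $\sigma\in D$. The same argument for $h^{-1}$ gives $\sigma^{-1}\in D$. The positive units of the ring $D$ are the powers of 2, and so $h\in PL_2(\mathbf R)$. ∎

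This completes the proof of Theorem 1.

## 6. Examples and remarks.

EXAMPLE 1: In the language of tree diagrams, the fact behind Lemma 5.2 is that a left leaf followed by a right leaf must form a caret. Consequently, a non-trivial reduced tree diagram pairs some left leaf with some right leaf. In the diagram $00\to0$, $01\to10$, $1\to11$, this happens at $01\to10$.

EXAMPLE 2: The hypothesis on $h^{-1}ah$ enters only in Lemma 5.2, and some hypothesis on $h^{-1}$ is necessary. Brin [4, Section 13] constructs a non-PL homeomorphism that conjugates $T$ into itself.

REMARK: The descent in Lemma 5.3 depends on there being exactly two letters. With $n>2$ letters, one coincidence links only two of the $n$ ways to extend $s$ to the left. This limitation is real, since Brin and Guzmán [5] construct non-PL normalizers for $n>2$.
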